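\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Cyclic Permutations and Andrews--Curtis Equivalence]
{On Cyclic Permutations and Andrews--Curtis Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a balanced presentation of the trivial group satisfies the Andrews--Curtis conjecture if and only if it satisfies the cyclic version of the conjecture, in which conjugations are limited to cyclic permutations. Ivanov obtained this under the hypothesis that the conjecture is true in all smaller ranks. More generally, a tuple of cyclically reduced words can be brought by cyclic operations to every Andrews--Curtis equivalent tuple of such words that involves no new letter. The number of operations grows by at most an absolute constant factor when the original conjugators are letters, and we give a bound of optimal order for arbitrary conjugators. We also show that it suffices to use products in which either nothing cancels or one factor cancels completely.
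\end{abstract}
\maketitle

\section{Introduction}

The Andrews--Curtis conjecture \cite{AC65} asserts that every balanced presentation of the trivial group can be reduced to the standard one by Nielsen operations and conjugations of relators. It is still open, although its relative form was recently refuted by Sadofschi Costa \cite{SC}. In 1966, Andrews and Curtis \cite[Conjecture~3]{AC66} suggested that, for two generators, cyclic permutations can do the work of conjugations. Ivanov \cite{I18} confirmed this, and extended it to any number of generators under the hypothesis that the Andrews--Curtis conjecture is true in all smaller ranks. Here we remove this hypothesis. In fact, we treat arbitrary tuples of words, and we determine the worst-case cost of avoiding conjugations up to a constant factor.

\medskip

We use the terminology of \cite{I18}. Let $\FF = \FF(\A)$ be the free group on $\A = \{a_1, \dots, a_m\}$. Its elements are identified with reduced words over $\A^{\pm 1}$. We write $|W|$ for the length of a word and $\equiv$ for letter-by-letter equality. The {\em EN-operations} on an $n$-tuple $\W = (W_1, \dots, W_n)$ of elements of $\FF$ are
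\begin{enumerate}
\item[(T1)] $W_i \to W_i^{-1}$;
\item[(T2)] $W_i \to W_iW_j$, where $j \ne i$;
\item[(T3)] $W_i \to SW_iS^{-1}$, where $S \in \FF$ is called the {\em conjugator}.
\end{enumerate}
Tuples related by a finite sequence of EN-operations are {\em AC-equivalent}.

Call a tuple {\em cyclically reduced} if all its components are cyclically reduced, the empty word being allowed. For $w \in \FF$, let $[w]$ be the word that remains of $w$ after cyclic cancellations. The {\em CEN-operations} on cyclically reduced tuples are
\begin{enumerate}
\item[(CT1)] $W_i \to W_i^{-1}$;
\item[(CT2)] $W_i \to [W_iW_j]$, where $j \ne i$;
\item[(CT3)] $W_i \to$ a cyclic permutation of $W_i$.
\end{enumerate}

Let $\R = (R_1, \dots, R_m)$ be a cyclically reduced tuple for which
\begin{equation}\label{e1}
\langle \, a_1, \dots, a_m \, \| \, R_1, \dots, R_m \, \rangle
\end{equation}
is the trivial group. The {\em AC-conjecture holds} for \eqref{e1} if EN-operations take $\R$ to $(a_1, \dots, a_m)$, and the {\em CAC-conjecture holds} for \eqref{e1} if CEN-operations do so. The main theorem of \cite{I18} says that the first property implies the second, provided that the AC-conjecture holds for all balanced presentations of the trivial group of rank $< m$.

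The {\em support} $\supp \W$ of a tuple, or of a word, is the set of those $a \in \A$ for which $a$ or $a^{-1}$ occurs in it. A CEN-operation cannot enlarge the support. Our main result is that there is no other obstruction.

\begin{thm}\label{t1}
Let $\U$ and $\V$ be cyclically reduced $n$-tuples over $\A^{\pm1}$. Then $\U$ can be brought to $\V$ by CEN-operations if and only if $\U$ and $\V$ are AC-equivalent and $\supp \V \subseteq \supp \U$.
\end{thm}

Nothing is assumed about $m$, $n$, or the group defined by $\U$. We prove Theorem~\ref{t1} in the following quantitative form.

\begin{thm}\label{t2}
There is an absolute constant $K$ with the following property. Let $\U$, $\V$ be cyclically reduced $n$-tuples with $\supp \V \subseteq \supp \U$. Suppose that $\U$ is brought to $\V$ by $N$ EN-operations whose conjugators have total length at most $\Lambda$. Then $\U$ can be brought to $\V$ by at most
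\begin{equation}\label{e2}
K \Big( N + \frac{\Lambda}{\log_{2m}(2m+\Lambda)} \Big)
\end{equation}
CEN-operations. In particular, $2KN$ CEN-operations suffice if all the conjugators are single letters.
\end{thm}

The constant $K$ is independent of $m$, $n$ and the lengths of the words. Neither term in \eqref{e2} can be improved by more than a constant factor, see Theorem~\ref{t3}. We record three consequences.

\begin{cor}\label{c1}
The AC-conjecture holds for a presentation \eqref{e1} if and only if the CAC-conjecture holds for it. More generally, if a cyclically reduced tuple $\U$ defines a group with finite abelianization, then CEN-operations take $\U$ to every cyclically reduced tuple that is AC-equivalent to $\U$.
\end{cor}

\begin{cor}\label{c2}
The statement of \cite[Conjecture~3]{AC66} is true in every rank: if an $m$-tuple of elements of $\FF$ is AC-equivalent to $(a_1, \dots, a_m)$, then it can be brought to $(a_1, \dots, a_m)$ by (T1), (T2) and cyclic permutations, each followed by free reduction.
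\end{cor}

\begin{cor}\label{c3}
An operation (CT2), $W_i \to [W_iW_j]$, can be undone by CEN-operations if and only if it preserves the support of the tuple. In this case, at most $K(4 + d/\log_{2m}(2m+d))$ operations are needed, where $d = |W_i| + |W_j|$.
\end{cor}

Corollaries~\ref{c1} and \ref{c3} settle two questions left open in \cite[Sect.~1]{I18}: whether the two conjectures agree for an individual presentation, and whether (CT2) can be reversed. When stabilizations are allowed, that is, when a new generator may be added together with a relator equal to it, the first question had been answered by Ivanov in \cite{I06}. Our results do not decide the AC-conjecture itself.

Several ideas below come from \cite{I18}. These are the description of a product of two conjugates (Lemma~\ref{L1}), the temporary insertion of one relator into another, and the switch of the roles of two relators in Lemma~\ref{L4}. In \cite[Sect.~4]{I18}, a new generator serves to hold off cancellations. Our first new ingredient is that two suitable cyclic permutations of an existing relator can serve the same purpose (Lemma~\ref{L3}). This replaces the induction on the rank and the use of the Freiheitssatz in \cite{I18}. The second is that the whole history of a computation can be stored inside one relator and consulted in boundedly many operations (Proposition~\ref{P}). This gives the linear bound. The logarithm in \eqref{e2} comes from standard arguments on compression of words, cf.\ \cite{BB}, \cite{LZ}.

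\smallskip

Theorems~\ref{t1}--\ref{t2} and their corollaries are proved in Sect.~2. Sect.~3 contains the lower bounds. In Sect.~4, we show that both theorems remain true when (CT2) is limited to its two extreme cases.

\section{Proofs of Theorems~\ref{t1}--\ref{t2} and Corollaries~\ref{c1}--\ref{c3}}

All constants implied by the symbol $O$ are absolute.

A {\em rotation} of a cyclically reduced word $W$ is a cyclic permutation of $W$ or of $W^{-1}$. Until the proof of Theorem~\ref{t2}, tuples are cyclically reduced and their components are considered up to rotation. A {\em move} replaces $W_i$ with $[W_i'W_j']$, where $j \ne i$ and $W_i'$, $W_j'$ are rotations of $W_i$, $W_j$. Thus a move takes at most five CEN-operations. When we display a pair of components, the other components stay unchanged. Three kinds of moves will be used constantly.

\begin{itemize}
\item If $W_i'W_j'$ is cyclically reduced as it stands, the move is an {\em insertion} of $W_j'$ into $W_i$.
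\item If $W_i' \equiv XW_j'$, we may replace $W_i$ with $[X]$. This is a {\em deletion} of $W_j'$.
\item If $W_i' \equiv XW_j'$, we may instead replace $W_j$ with $[X]$. This is an {\em exchange}.
\end{itemize}

If $U$, $V$ are cyclically reduced, a comparison of first and last letters shows that $UV^{\e}$ is cyclically reduced for some $\e = \pm 1$. Hence two components can be {\em swapped} by an insertion, an exchange and a deletion:
\[
(U, V) \to (UV^{\e}, V) \to (UV^{\e}, U) \to (V, U).
\]

A {\em slide of $W_i$ over $W_j$}, where $j \neq i$, replaces $W_i$ with $[W_i' g W_j' g^{-1}]$ for an arbitrary $g \in \FF$. The reverse of a slide is a slide. Since $(wr)^{-1}$ is conjugate to $w^{-1}r^{-1}$, the rotation $W_i'$ may be prescribed in advance. Our task is to simulate slides by moves.

We will use the Cayley tree of $\FF$. An element $w \ne 1$ acts on it with an invariant line, the {\em axis} of $w$. If $p$ is a vertex, then the reduced form of $p^{-1}wp$ is $SW'S^{-1}$, where $S$ labels the shortest path from $p$ to the axis and $W'$ is a cyclic permutation of $[w]$. At the end of this path, the two edges of the axis are labeled by the first letters of $W'$ and $W'^{-1}$. The next lemma is a form of \cite[Lemma~2.2]{I18}.

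\begin{lem}\label{L1}
Let $W^*$ be obtained from $W$ by a slide over $V$. Then $W^*$ is a rotation of $[W'CV'C^{-1}]$, where $W'$ is a cyclic permutation of $W$, $V'$ is a rotation of $V$, and one of the following holds.
\begin{enumerate}
\item[(a)] $C$ is empty, so the slide is a move.
\item[(b)] $W$, $V$, $C$ are nonempty and $W'CV'C^{-1}$ is cyclically reduced.
\end{enumerate}
\end{lem}

\begin{proof}
If $W$ or $V$ is empty, we are in case (a). Otherwise, let $W^*$ be a rotation of $[Wv]$, where $v$ is conjugate to $V^{\pm1}$. Take vertices $p$, $q$ on the axes of $W$, $v$ at the least possible distance. Put $W' = p^{-1}Wp$, $V' = q^{-1}vq$ and $C = p^{-1}q$. Then $p^{-1}Wvp = W'CV'C^{-1}$. If $p \ne q$, the path from $p$ to $q$ has no edge on either axis, which gives (b).
\end{proof}

A cyclically reduced word is {\em mixed} if its support has at least two elements.

\begin{lem}\label{L2}
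A mixed word $Z$ has cyclic permutations $s$, $t$ such that the words $s$, $s^{-1}$, $t$, $t^{-1}$ begin with four distinct letters.
\end{lem}

\begin{proof}
Consider the Whitehead graph of $Z$. Its vertices are the letters of $(\supp Z)^{\pm1}$, and each of the $|Z|$ cyclic permutations $Z'$ contributes an edge joining the first letters of $Z'$ and $Z'^{-1}$. There are no loops. The degree of a vertex $x$ is the number of occurrences of $x^{\pm1}$ in $Z$, which is positive and less than $|Z|$. We need two disjoint edges. If there are none, then either all edges have a common vertex, or they all lie on three vertices. The first is excluded by the degrees. The second is excluded because there are at least four vertices and none is isolated.
\end{proof}

An {\em arc} of a cyclically reduced word $Z$ is a subword of a rotation of $Z$. For $g \in \FF$, let $|g|_Z$ be the least number of arcs of $Z$ whose product in $\FF$ is $g$, with $|g|_Z = \infty$ if there is no such product. Clearly, $|g^{-1}|_Z = |g|_Z$ and $|gh|_Z \le |g|_Z + |h|_Z$. Free reduction of a product of arcs leaves a subword of each factor, and an arc of $Z$ is a product of two subwords of $Z^{\pm 1}$. These remarks give the following properties.
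\begin{enumerate}
\item[(N1)] If $h$ is a subword of the reduced word $g$, then $|h|_Z \le |g|_Z$. If $h$ is an arc of $[g]$, then $|h|_Z \le 2|g|_Z$.
\item[(N2)] If $Z$ is an arc of $Z^*$, then $|g|_{Z^*} \le 2|g|_Z$.
\end{enumerate}

\begin{lem}\label{L3}
Let $Z$ be mixed, let $Z'$ be a rotation of $Z$, and let $W$ be a nonempty cyclically reduced word. Suppose that $|g|_Z < \infty$ and $WgZ'g^{-1} \ne 1$. Then the pair $(W, Z)$ can be turned into $([WgZ'g^{-1}], Z)$ by $O(1 + |g|_Z)$ insertions and deletions.
\end{lem}

\begin{proof}
Call the four words $s^{\pm1}$, $t^{\pm1}$ of Lemma~\ref{L2} {\em spacers}. They are rotations of $Z$, so they can be inserted into and deleted from the first component. Their first letters are distinct, and so are their last letters. Therefore:
\begin{itemize}
\item if $X$ is a nonempty reduced word, then $Xu$ fails to be reduced for at most one spacer $u$, and the same is true of $uX$;
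\item a product $uv$ of spacers is reduced unless $v \equiv u^{-1}$.
\end{itemize}
In particular, {\em any three conditions of the form ``$Xu$ is reduced'' or ``$uX$ is reduced'' are met by some spacer $u$}. We say that $u$ {\em fits} between $A$ and $B$ if $AuB$ is reduced.

A {\em chain} is a sequence $(X_1, \dots, X_k)$, $k \ge 1$, of nonempty reduced words, called {\em blocks}. A {\em filling} of this chain is a cyclically reduced word
\[
X_1u_1X_2u_2 \cdots X_ku_k
\]
in which the $u_l$ are spacers. We regard $X_1$ as the block that follows $X_k$. Below, $A$ and $B$ denote the blocks on the two sides of the part being changed. They may be the same block.

\smallskip
{\em Step 1. A spacer $u$ in a filling can be replaced with any other spacer $v$ that fits in its place, by at most four insertions and deletions.}

If $v \not\equiv u^{-1}$, use $AuB \to AuvB \to AvB$. Suppose that $v \equiv u^{-1}$, and let $r^{\pm1}$ be the two remaining spacers. If one of them fits, pass from $u$ to $v$ through it. If neither fits, we may choose the notation so that $Ar$ and $r^{-1}B$ are not reduced. Then $Ar^{-1}$ and $rB$ are reduced, and we use
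\[
AuB \to AurB \to Auru^{-1}B \to Ar^{-1}uru^{-1}B \to Au^{-1}B .
\]
The first three moves are insertions. The last one is the deletion of $u$, after which $r^{-1}r$ cancels.

\smallskip
{\em Step 2. For each of the following changes of a chain, $O(1)$ insertions and deletions turn any filling of the old chain into a filling of the new one.}
\begin{enumerate}
\item[(i)] Split a block into two, or merge two consecutive blocks whose product is reduced.
\item[(ii)] Add, at any place, a block $Y$ which is a rotation of $Z$.
\item[(iii)] Remove consecutive blocks $X$, $X^{-1}$ from a chain with at least three blocks.
\end{enumerate}

For (i), insert a spacer that fits, or delete the spacer between the two blocks.

For (ii), choose a spacer $u$ for which $Au$, $uY$, $uB$ are reduced. Then choose a spacer $v$ for which $uv$, $Yv$, $vB$ are reduced. By Step 1, we can make $u$ the spacer between $A$ and $B$. Two insertions give $AuB \to AuvB \to AuYvB$.

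For (iii), choose $u$ for which $Au$, $uX$, $uB$ are reduced, and then $v$ for which $uv$, $X^{-1}v$, $vB$ are reduced. By Step 1, we can bring the relevant part of the filling to the form $AuXrX^{-1}vB$, where $r$ is a spacer. Deletion of $r$ gives $AuvB$, and deletion of $v$ then gives $AuB$.

\smallskip
{\em Step 3.} Two further changes are compositions of boundedly many changes (i)--(iii).
\begin{enumerate}
\item[(iv)] Add, at any place, two consecutive blocks $G$, $G^{-1}$, where $G$ is a nonempty arc of $Z$.
\item[(v)] Replace two consecutive blocks with their reduced product, or remove them if the product is $1$, provided that at least one block remains.
\end{enumerate}
For (iv), let $GH$ be a rotation of $Z$ and add the blocks $GH$, $H^{-1}G^{-1}$. If $H$ is nonempty, split off the blocks $H$, $H^{-1}$ and remove them. For (v), split off the two parts that cancel, remove them, and merge what is left.

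Now write $g = G_1 \cdots G_k$, where the $G_l$ are arcs of $Z$ and $k = |g|_Z$. One insertion turns $W$ into a filling of the chain $(W)$. Using (iv) $k$ times and (ii) once, we reach a filling of
\[
(W, G_1, \dots, G_k, Z', G_k^{-1}, \dots, G_1^{-1}).
\]
The product of these blocks is nontrivial. Hence at most $2k+1$ changes (v) lead to the chain whose only block is the reduced form $X$ of $WgZ'g^{-1}$. Deleting the only spacer from its filling, we obtain $[X]$.
\end{proof}

In Lemma~\ref{L3}, the conjugator is read off the component that stays fixed. We now read it off the component that is being changed.

\begin{lem}\label{L4}
Let $Z$ be mixed, and let $Z^*$ be obtained from $Z$ by a slide over $V$. If $|Z^*|_Z < \infty$, then $(Z, V)$ can be turned into $(Z^*, V)$ by $O(1 + |Z^*|_Z)$ moves.
\end{lem}

\begin{proof}
By Lemma~\ref{L1}, we may assume that $V$ is nonempty and $Z^*$ is a rotation of a cyclically reduced word $Z'CV'C^{-1}$, hence of $V'C^{-1}Z'C$. By (N1), $|C|_Z \le 2|Z^*|_Z$. Lemma~\ref{L3}, an exchange and a swap give
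\[
(Z, V) \to (Z, Z^*) \to (V, Z^*) \to (Z^*, V). \qedhere
\]
\end{proof}

Lemma~\ref{L4} cannot be iterated as it stands, because a slide may destroy arcs that are needed later. The next lemma protects them.

\begin{lem}\label{L5}
Let $Z = Z_0$ be a mixed component of a tuple. Let $Z_1, \dots, Z_p$, where $1 \le p \le 3$, be nonempty cyclically reduced words such that $Z_l$ is obtained from $Z_{l-1}$ by a slide over a nonempty component $V_l$ in another position of the tuple. Suppose that $|Z_l|_Z \le c$ and $|V_l|_Z \le c$ for all $l$. Then $Z$ can be replaced with $Z_p$ by $O(c)$ moves, with the other components ending up unchanged.
\end{lem}

\begin{proof}
We first find $z_0 = Z, z_1, \dots, z_p \in \FF$ such that $[z_l]$ is a rotation of $Z_l$, the element $z_{l-1}^{-1}z_l$ is conjugate to $V_l^{\pm1}$, and $|z_l|_Z = O(c)$. Given $z_{l-1}$, apply Lemma~\ref{L1} to $W = [z_{l-1}]$, $V = V_l$ and $W^* = Z_l$. The resulting word $C$ is empty or is an arc of $Z_l$. Moreover, $z_{l-1} = DW'D^{-1}$ for some prefix $D$ of the reduced word $z_{l-1}$. Put
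\[
z_l = z_{l-1} \cdot DCV'C^{-1}D^{-1} .
\]
By (N1), $|z_l|_Z \le 3|z_{l-1}|_Z + 6c$, which suffices since $p \le 3$.

The set $(\supp Z)^{\pm1}$ has at least four letters, so there are at least nine words $P$ of length $2$ over it for which $PZ$ is reduced. The axes of the nontrivial elements $z_0, \dots, z_p$ have at most eight ends in all, and an end is an infinite reduced word. Choose $P$ that is not a prefix of any of these ends, and let $x$ be the last letter of $P$.

The vertices with prefix $P$ span a subtree that is joined to the rest of the Cayley tree by one edge. A line that meets this subtree has an end in it. Hence the axis of $z_l$ misses the subtree, and the shortest path from $P$ to this axis starts with the edge labeled $x^{-1}$. It follows that the reduced form $Y_l$ of $P^{-1}z_lP$ begins with $x^{-1}$ and ends with $x$.

Choose a letter $y \in (\supp Z)^{\pm1}$ for which $ZyV_1y^{-1}$ is reduced; at most three letters are excluded. Put $\tau = PZyV_1y^{-1}Z^{-1}P^{-1}$. Then $\tau z_l$ is conjugate to
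\[
Z_l^* \equiv ZyV_1y^{-1}Z^{-1}Y_l ,
\]
and this word is cyclically reduced because $xZ$ is reduced. In the sequence
\[
Z, \ Z_0^*, \ Z_1^*, \ \dots, \ Z_p^*, \ Z_p ,
\]
each word is obtained from the preceding one by a slide over one of $V_1, \dots, V_p$. Every word $X$ of the sequence has $|X|_Z = O(c)$. Every word except possibly the last one has $Z$ as an arc, and so is mixed. By (N2) and Lemma~\ref{L4}, each of these $p+2$ slides takes $O(c)$ moves.
\end{proof}

A {\em script of length $L$} over a tuple $\U = (U_1, \dots, U_n)$ is a list $X_1, \dots, X_L$ of reduced words in which every $X_q$ is the product in $\FF$ of at most two words, each a subword of one of
\[
U_1^{\pm1}, \dots, U_n^{\pm1}, X_1^{\pm1}, \dots, X_{q-1}^{\pm1}.
\]
This is a variant of the Lempel--Ziv way of building words by copying \cite{LZ}.

\begin{prop}\label{P}
Let $\U = \W(0), \W(1), \dots, \W(N)$ be tuples, each obtained from the preceding one by a slide. Suppose that there is a script of length $L$ over $\U$ such that the new word produced by each slide has a rotation which is a subword of an entry of the script. Then $\U$ can be turned into $\W(N)$ by $O(N + L)$ moves.
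\end{prop}

\begin{proof}
We may assume that $N \ge 1$. Keep only the positions of the tuple that take part in some slide and, for each subword taken from $\U$ by the script, one position that supplies it. We may thus assume that $2 \le n \le 2N + 2L$, and it suffices to obtain the bound $O(N + L + n)$.

Put $\B = \supp \U$. All components of all $\W(t)$ are words over $\B^{\pm1}$. If $|\B| \le 1$, then case (b) of Lemma~\ref{L1} cannot occur, so every slide is a move. Assume that $|\B| \ge 2$.

\smallskip
{\em Step 1. Normalization.} At the cost of $O(n)$ moves and of increasing $N$ by at most $n$, we arrange the following.
\begin{enumerate}
\item[(A1)] Each $U_h$, or its inverse, is a subword of $U_1$. In particular, $U_1$ is mixed and $\supp U_1 = \B$. Moreover, $U_2$ is nonempty.
\item[(A2)] Each component of each $\W(t)$ has a rotation which is a subword of $U_1$ or of an entry of the script.
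\item[(A3)] Each $\W(t)$ has at least two nonempty components.
\end{enumerate}

By $n-1$ insertions, replace $U_1$ with a cyclically reduced word $U_1U_2^{\e_2} \cdots U_n^{\e_n}$, where $\e_h = \pm 1$. If $U_2$ is empty, insert this word into the second position as well. Take the resulting tuple as the new $\U$, and put the reverses of these insertions in front of the given slides. The script is still a script over $\U$, and (A1), (A2) hold.

Next, omit the slides that change nothing. Every remaining slide is over a nonempty word, so every $\W(t)$ has a nonempty component. Suppose that $\W(t)$ has only one, say $V$ in position $j$. Then $t > 0$. A slide that changes $\W(t)$ can only write $V$ into an empty position. Since slides are reversible, $\W(t-1)$ is $\W(t)$ with a second copy of $V$ in some position $i$. If $t = N$, remove $\W(t)$ from the sequence and perform this one deletion at the very end. If $t < N$, then $\W(t+1)$ is $\W(t)$ with a second copy of $V$ in some position $k$. If $k = i$, remove $\W(t)$ and $\W(t+1)$ from the sequence. If $k \ne i$, replace $\W(t)$ with the tuple that has $V$ in positions $i, j, k$ and is empty elsewhere. Doing this for all such $t$ gives (A3).

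\smallskip
{\em Step 2. Storing the script.} Define reduced words
\[
M_0 \equiv U_1, \qquad M_q \equiv M_{q-1}x_qX_q \quad (q = 1, \dots, L),
\]
by choosing suitable letters $x_q \in \B^{\pm1}$. Let $W_i$, $W_j$, $i \ne j$, be nonempty components of a tuple $\W$ over $\B^{\pm 1}$. An {\em $M_q$-tag of type $(i,j)$} for $\W$ is a cyclically reduced word
\[
Z \equiv W_i'CW_j'C^{-1}, \qquad C \equiv xM_q^{\pm1}y ,
\]
where $x, y \in \B^{\pm1}$ and $W_i'$, $W_j'$ are rotations of $W_i$, $W_j$. Tags exist, since each of $x$, $y$ has to avoid at most three letters. We say that $\W$ {\em carries} the tag $Z$ when $W_i$ has been replaced with $Z$. The words $W_i$ and $Z$ are obtained from each other by slides over $W_j$. By (A1), every tag is mixed and has all letters of $\B^{\pm1}$ as arcs.

An $M_0$-tag $Z$ of type $(1,2)$ for $\U$ has $|Z|_{U_1} = O(1)$ by (A1). By Lemma~\ref{L4}, $O(1)$ moves make $\U$ carry it. Suppose that $\U$ carries an $M_{q-1}$-tag $Z$ of type $(1,2)$, and let $Z^*$ be an $M_q$-tag of the same type. The words used to form $X_q$ are subwords of $M_{q-1}^{\pm1}$, so $|M_q|_Z \le 4$ and $|Z^*|_Z = O(1)$. Lemma~\ref{L5}, applied to the two slides $Z \to U_1 \to Z^*$ over $U_2$, replaces $Z$ with $Z^*$ in $O(1)$ moves. Hence $O(1+L)$ moves make $\U$ carry an $M_L$-tag.

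From now on, {\em tag} means an $M_L$-tag for one of the tuples $\W(t)$. By (A2), if $Z$ is a tag, then
\begin{equation}\label{e3}
|X|_Z = O(1) \ \text{ whenever $X$ is a tag or a component of some $\W(t)$.}
\end{equation}

\smallskip
{\em Step 3. Changing the type of a tag.} Suppose that $\W = \W(t)$ carries a tag $Z$ of type $(i,j)$.

Let $Z^*$ be a tag of type $(i,k)$ for $\W$. By \eqref{e3}, Lemma~\ref{L5} applies to the slides $Z \to W_i \to Z^*$ and replaces $Z$ with $Z^*$ in $O(1)$ moves.

Also, an exchange and a swap in positions $i$, $j$ give
\[
(Z, W_j) \to (Z, W_i) \to (W_i, Z).
\]
The cyclic permutation $W_j'C^{-1}W_i'C$ of $Z$ is a tag of type $(j,i)$, so $\W$ now carries a tag of this type.

For $k \ne i$, these changes can be combined into $(i,j) \to (i,k) \to (k,i) \to (k,l)$. Thus $O(1)$ moves make $\W$ carry a tag of any prescribed type $(k,l)$, where $W_k$ and $W_l$ are nonempty.

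\smallskip
{\em Step 4. Performing the slides.} Suppose that $\W(t)$ carries a tag, and that $\W(t+1)$ is obtained by the slide $W_i \to W_i^*$ over the nonempty word $W_j$. We reach $\W(t+1)$, carrying a tag, in $O(1)$ moves.

First let $W_i$ and $W_i^*$ be nonempty. By Step 3, we may assume that $\W(t)$ carries a tag $Z$ of type $(i,j)$. Let $Z^*$ be a tag of type $(i,j)$ for $\W(t+1)$. By \eqref{e3}, Lemma~\ref{L5} applies to the three slides
\[
Z \to W_i \to W_i^* \to Z^*
\]
over $W_j$, and it replaces $Z$ with $Z^*$ in $O(1)$ moves.

Now let one of $W_i$, $W_i^*$ be empty. Then the other is a rotation of $W_j$, and the slide is a single insertion or deletion. By (A3), there is a nonempty component $W_k$ with $k \ne i, j$. By Step 3, we may assume that the tag has type $(k,j)$. It then occupies position $k$, so the insertion or deletion can be made directly. The same word is a tag for $\W(t+1)$.

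After $O(N)$ moves we arrive at $\W(N)$ carrying a tag, and one deletion removes the tag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $\B = \supp \U$. The retraction $\FF(\A) \to \FF(\B)$ that kills $\A \setminus \B$ fixes $\U$ and $\V$, takes EN-operations to EN-operations, and does not lengthen conjugators. So we may assume that all words in the given sequence of operations lie in $\FF(\B)$.

Apply $w \mapsto [w]$ to all components of all tuples of this sequence. Up to rotations, (T1) and (T3) then do nothing and (T2) becomes a slide. We construct a script for these slides. Put
\[
\lambda = \log_{2m}(2m + \Lambda) \ge 1, \qquad \ell = \max(1, \lfloor \lambda/2 \rfloor) \ge \lambda/4 .
\]

The letters of $\B^{\pm1}$ are subwords of the words $U_h^{\pm1}$. Start the script with all reduced words over $\B^{\pm1}$ of lengths $2, \dots, \ell$, in order of length. If $\ell = 1$, there are none. If $\ell > 1$, then $\lambda \ge 4$, so $\Lambda \ge 2m$ and $\lambda \le \log_2(2\Lambda)$. The number of these entries is then at most
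\[
2(2m)^{\ell} \le 2\sqrt{2\Lambda} = O(\Lambda/\lambda).
\]
Next, build each conjugator $S$ by appending at most $\ell$ letters at a time, using $\lceil |S|/\ell \rceil$ entries. This takes at most $\Lambda/\ell + N$ entries in all. Finally, go through the $N$ operations in order and record the new component produced by each. This takes one entry for (T1) or (T2), and the two entries $SW_i$, $SW_iS^{-1}$ for (T3).

The script has length $O(N + \Lambda/\lambda)$. Since $[w]$ is a subword of $w$, Proposition~\ref{P} applies. It brings $\U$ to $\V$, up to rotations, by $O(N + \Lambda/\lambda)$ moves, and hence by $O(N + \Lambda/\lambda)$ CEN-operations. A component can still differ from the corresponding component of $\V$ only if it was changed by one of these operations or by one of the $N$ original ones. Each such component is corrected by at most two operations (CT1), (CT3). This proves \eqref{e2}. If all conjugators are letters, take $\Lambda = N$ to get the last claim.
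\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Every CEN-operation is a composition of EN-operations and does not enlarge the support. The converse follows from Theorem~\ref{t2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
If a letter of $\A$ is missing from $\supp \U$, then the group defined by $\U$ maps onto $\mathbb Z$. So $\supp \U = \A$ in both statements, and Theorem~\ref{t1} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
The word $[w]$ is obtained from $w$ by a cyclic permutation and free reduction. Hence the allowed operations make the tuple cyclically reduced, and they realize every CEN-operation. It remains to apply Corollary~\ref{c1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
The condition on the support is clearly necessary. We have $W_iW_j = S[W_iW_j]S^{-1}$ with $|S| \le d$. So the operation is undone by four EN-operations: conjugate by $S$, invert $W_j$, multiply, and invert back. If the support is preserved, apply Theorem~\ref{t2} with $N = 4$ and $\Lambda = d$.
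\end{proof}

\section{Optimality of the Bound}

Both terms of \eqref{e2} are needed already for balanced presentations of the trivial group, in every rank $m \ge 2$. Part (b) below adapts the usual count of subwords for word chains, cf.\ \cite{BB}.

\begin{thm}\label{t3}
Let $m \ge 2$ and $\U = (a_1, \dots, a_m)$.

{\rm (a)} For every $N$, there is a cyclically reduced tuple that is obtained from $\U$ by $N$ operations (T2) and cannot be obtained from $\U$ by fewer than $N/2$ CEN-operations.

{\rm (b)} For infinitely many $\Lambda$, there is a cyclically reduced tuple that is obtained from $\U$ by three EN-operations with conjugators of total length $\Lambda$ and cannot be obtained from $\U$ by fewer than
\[
\frac{\Lambda}{32\log_{2m}(2m+\Lambda)}
\]
CEN-operations.
\end{thm}

\begin{proof}
(a) Apply $W_1 \to W_1W_2$ and $W_2 \to W_2W_1$ alternately, $N$ times in all. The words stay positive and their lengths are Fibonacci numbers, so the longest has length at least $2^{N/2}$. A CEN-operation at most doubles the maximal length of a component.

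(b) Let $\ell \ge 2$. By \cite{dB}, there is a positive word $B$ over $\A$ of length $m^{\ell} + \ell - 1$ that contains all $m^\ell$ positive words of length $\ell$. Put $C \equiv a_2Ba_1$ and
\[
\V = (a_1Ca_2C^{-1}, a_2, \dots, a_m).
\]
This tuple is cyclically reduced. It is obtained from $\U$ by conjugating the second component by $C$, multiplying, and conjugating back. Here $\Lambda = 2(m^{\ell} + \ell + 1) \le 4m^{\ell}$.

For a cyclically reduced tuple $\W$, let $\nu(\W)$ be the number of distinct words of length $\ell$ that are arcs of components of $\W$. Then $\nu(\U) = 0$ and $\nu(\V) \ge m^{\ell}$. Operations (CT1) and (CT3) do not change $\nu$. For (CT2), we have $[W_iW_j] \equiv DE$, where $D$ is a subword of $W_i$ and $E$ is a subword of $W_j$. A new arc of length $\ell$, or its inverse, must cross one of the two junctions of the cyclic word $DE$. Hence $\nu$ increases by at most $4(\ell - 1)$, and at least $m^{\ell}/(4\ell)$ CEN-operations are needed to reach $\V$. Finally, $\log_{2m}(2m + \Lambda) \ge \ell \log_{2m} m \ge \ell/2$, and so
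\[
\frac{\Lambda}{\log_{2m}(2m+\Lambda)} \le \frac{8m^{\ell}}{\ell} = 32 \cdot \frac{m^{\ell}}{4\ell}. \qedhere
\]
\end{proof}

In the opposite direction, the tuple $\V$ of part (b) is taken to $\U$ by a single deletion. Therefore, the bound in Corollary~\ref{c3} also has the optimal order.

\section{Cancellative and Noncancellative Products}

Ivanov \cite[Sect.~4]{I18} studied the special case of (CT2) in which one of the two factors cancels completely. We consider it together with the opposite extreme.
\begin{enumerate}
\item[(CCT2)] $W_i \to [W_iW_j]$, where $j \ne i$ and $|[W_iW_j]| \le \big| |W_i| - |W_j| \big|$.
\item[(NCT2)] $W_i \to W_iW_j$, where $j \ne i$ and $W_iW_j$ is cyclically reduced as it stands.
\end{enumerate}
By \cite[Theorem~4.1]{I18}, the operations (CT1), (CCT2), (CT3) do not suffice to trivialize the pair $(a^2b^{-3}, abab^{-1}a^{-1}b^{-1})$, although it is AC-equivalent to $(a, b)$. By the same theorem, adding a suitable form of stabilization yields a conjecture equivalent to the AC-conjecture with stabilizations. We show that adding (NCT2) instead recovers the original AC-conjecture, for each presentation separately.

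\begin{thm}\label{t4}
Every operation (CT2) is a composition of $O(1)$ operations (CT1), (CCT2), (NCT2), (CT3). Consequently, Theorems~\ref{t1}--\ref{t2} and Corollary~\ref{c1} remain true, with a larger absolute constant $K$, when only these four operations are allowed.
\end{thm}

\begin{proof}
Up to rotations of the two words involved, an insertion is an operation (NCT2), while a deletion or an exchange is an operation (CCT2). So it suffices to realize $W_i \to [W_iW_j]$, up to rotations, by $O(1)$ insertions, deletions and exchanges. Recall that a swap is a composition of three such moves.

In the cyclic word $W_iW_j$, cancel letters of $W_i$ against letters of $W_j$ at the two junctions for as long as possible. If $W_j$ is used up, the operation is a deletion. If $W_i$ is used up, it is an exchange. Otherwise, after cyclic permutations, we have
\[
W_i \equiv DP^{-1}, \qquad W_j \equiv PE ,
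\]
where $D$, $E$ are nonempty and the result $DE$ is cyclically reduced. If $P$ is empty, the operation is an insertion. If $W_j$ is mixed, apply Lemma~\ref{L3} with $Z = W_j$ and $g = 1$.

In the remaining case, $P$ and $E$ are positive powers of one letter $x \in \A^{\pm1}$. Since $DP^{-1}$ and $DE$ are reduced, the last letter of $D$ is neither $x$ nor $x^{-1}$. Thus $DP^{-1}$ and $DE$ are both mixed. We use
\[
(DP^{-1}, PE) \to (DP^{-1}, DE) \to (PE, DE) \to (DE, PE).
\]
The first arrow is Lemma~\ref{L3} with $Z = DP^{-1}$ and $g = 1$, applied to the product $EP \cdot P^{-1}D = ED$. The second is the same lemma with $Z = DE$ and $g = 1$, applied to $PD^{-1} \cdot DE = PE$. The third is a swap.
\end{proof}

Neither of the two products can be omitted from Theorem~\ref{t4}. Without (CCT2) no word can be shortened, and without (NCT2) the above example of Ivanov applies.

\smallskip

We end with a question that our results do not answer. The computer searches of \cite{Ca}, \cite{F+} use {\em substitutions}, which are the moves in which at least one pair of letters cancels. Theorem~\ref{t1} shows that substitutions together with insertions connect any two AC-equivalent cyclically reduced presentations of the trivial group. We do not know whether substitutions alone trivialize every AC-trivializable balanced presentation with two generators.

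\end{document}
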